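# Sheaves on the subanalytic site beyond Lipschitz boundaries

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider a real analytic manifold $M$ of dimension $n\ge 1$. Its relatively compact subanalytic open subsets carry two Grothendieck topologies. In the site $M_{\rm sa}$ of Kashiwara and Schapira [KS01], all finite coverings are allowed. In the site $M_{\rm sal}$ of Guillermou and Schapira [GS16], a covering must control linearly the distance to the complement, so that functions with a prescribed growth at the boundary form sheaves.

Let $\rho\colon M_{\rm sa}\to M_{\rm sal}$ be the natural morphism. The main result of [GS16] (Theorems 2.3.13 and 2.4.17) says that $R\rho_*$ has a right adjoint $\rho^!$, and that the comparison morphism
$$R\Gamma(U;\rho^!F)\longrightarrow R\Gamma(U;F)\tag{$*$}$$
is an isomorphism when $U$ has Lipschitz boundary or, more generally, is *weakly Lipschitz*. This means that $U$ is locally a finite union of open sets all of whose intersections are disjoint unions of Lipschitz open sets. The proof relies on a covering theorem of Parusiński [Pa16].

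Outside this class, the computations we know of concern dimension two. A plane cusp is treated in [GS16, Example 2.4.18]. Lebeau [Le16], who built his Sobolev sheaves on $(*)$, computes their sections on surfaces. See also [Ou23] for Sobolev spaces of positive order in the plane.

In this paper we find the exact class of open sets for which the theorem holds, and we compute the left-hand side of $(*)$ for all the other ones.

**Main theorem.** *Let $U$ be a relatively compact subanalytic open subset of $M$, let $Z=M\setminus U$, and let $\mathbf k$ be the ring of coefficients. The following are equivalent.*

(a) *The morphism $(*)$ is an isomorphism for every $F\in D^+(\mathbf k_{M_{\rm sal}})$.*

(b) *The object $R\rho_*\mathbf k_U$ is concentrated in degree $0$.*

(c) *There is $\varepsilon>0$ such that the restriction maps*
$$\widetilde H^i(Z\cap B(x,r);\mathbf k)\to\widetilde H^i(Z\cap B(x,\varepsilon r);\mathbf k)$$
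*vanish for all $x\in\partial U$, $0<r\le1$ and $0\le i\le n-2$.*

*For $\mathbf k=\mathbb C$ they are also equivalent to:*

(d) *The morphism $(*)$ is an isomorphism for a single sheaf of $C^\infty$ functions with temperate or Gevrey growth of a given order.*

The paper is organized as follows.

**Chapter 1** deals with Lipschitz cells. The decomposition of subanalytic sets into such cells, due to Kurdyka [Ku92] and Parusiński, is our main geometric tool. It is used in [Pa16] to write the characteristic function of $U$ as a combination of those of Lipschitz balls. We use it to resolve sheaves.

In **Chapter 2** we describe $R^j\rho_*G$, for any compactly supported $\mathbb R$-constructible sheaf $G$, by finitely many ordinary cohomology groups. We represent $R\Gamma(U;\rho^!F)$ by an explicit finite complex for every $U$ and every $\Gamma$-acyclic $F$. We then prove the equivalence of (a), (b) and (c), with a criterion in each degree. Examples show that the class so obtained depends on $\mathbf k$, and that for every $\mathbf k$ it contains sets which are not weakly Lipschitz. Conditions like (c) are familiar in quasiconformal geometry [Vä97]. The homology of subanalytic sets at a given scale is studied, for other purposes, in [FHPS22].

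In **Chapter 3** we compute each cohomology group of $R\Gamma(U;\rho^!F)$, for arbitrary $U$, when $F$ is one of the sheaves in (d). This completes the proof of the main theorem.

**Chapter 4** treats holomorphic functions with growth of order $s\ge0$ on $\mathbb C^\nu$. Condition (c) remains necessary and sufficient for $s=0$ and for $s\ge\nu-1$. For $0<s<\nu-1$, the exact condition is that (c) hold in codimension at most $\nu+s$.

## Chapter 1. Lipschitz cells

### 1.1 The linear subanalytic site

**Notations and conventions.** The ring $\mathbf k$ is nonzero, commutative, Noetherian and of finite global dimension. We embed $M$ as a closed analytic submanifold of some $\mathbb R^\ell$ and use the Euclidean distance. We write $B(x,r)$ for the open balls of $M$. Small balls centered in a given compact set are diffeomorphic to Euclidean balls. The notation $f\lesssim g$ means $f\le Cg$ for a constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$. We set $\widetilde H^i(\emptyset)=0$ for $i\geq0$.

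Let $\mathrm{Op}$ be the set of relatively compact subanalytic open subsets of $M$. For $V\in\mathrm{Op}$ put
$$d_V(x)=\min\{1,d(x,M\setminus V)\}.$$
This function is $1$-Lipschitz, and $d_{V\cap V'}=\min(d_V,d_{V'})$. A finite family of sets $V_i\subset V$ in $\mathrm{Op}$ is a *linear covering* of $V$ if $d_V\lesssim\max_i d_{V_i}$. These coverings define $M_{\rm sal}$. A sheaf $F$ on $M_{\rm sal}$ is *$\Gamma$-acyclic* if $H^j(V;F)=0$ for all $j>0$ and $V\in\mathrm{Op}$.

The $\mathbb R$-constructible sheaves on $M$ embed exactly into the sheaves on $M_{\rm sa}$, with the same cohomology on each $V\in\mathrm{Op}$ (see [KS01, Pr08]). For such a sheaf $G$, the sheaf $R^j\rho_*G$ is therefore associated with the presheaf of ordinary cohomology groups $V\mapsto H^j(V;G)$.

One has $\rho_*\mathbf k_U\simeq\mathbf k_U$ by [GS16, Proposition 2.1.6], and $R\Gamma(U;\rho^!F)\simeq\mathrm{RHom}(R\rho_*\mathbf k_U,F)$ by adjunction. The morphism $(*)$ is the second arrow of the resulting distinguished triangle
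$$\mathrm{RHom}(\tau^{\ge1}R\rho_*\mathbf k_U,F)\to R\Gamma(U;\rho^!F)\to R\Gamma(U;F)\xrightarrow{+1}.\tag{1.1}$$

**Points.** A *filter* is a nonempty subset of $\mathrm{Op}$ which is stable under finite intersections and under enlargement. A *point* is a filter $\mathfrak p$, with $\emptyset\notin\mathfrak p$, such that every linear covering of a member of $\mathfrak p$ has a member in $\mathfrak p$.

The stalk of a presheaf is $F_{\mathfrak p}=\varinjlim_{V\in\mathfrak p}F(V)$. It is unchanged by sheafification. Hence the stalk functor is exact on sheaves and commutes with tensor products. The stalk of $\mathbf k_V$ is $\mathbf k$ if $V\in\mathfrak p$, and $0$ otherwise. The next lemma is an elementary case of Deligne's theorem on coherent topoi.

**Lemma 1.1.1.** *A sheaf on $M_{\rm sal}$ whose stalks all vanish is zero.*

*Proof.* Let $0\ne s\in F(V)$. Choose $\mathfrak p$ maximal among the filters containing $V$ such that $s|_{V\cap V'}\ne0$ for all $V'\in\mathfrak p$. Suppose that a linear covering $\{V_i\}$ of some $V'\in\mathfrak p$ has no member in $\mathfrak p$. By maximality, $s$ vanishes on $V\cap V_i\cap V_i'$ for some $V_i'\in\mathfrak p$. Then $s$ vanishes on $V\cap V'\cap\bigcap_iV_i'$, a contradiction. So $\mathfrak p$ is a point, and $s_{\mathfrak p}\neq0$. ∎

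### 1.2 Cells and stratifications

**Definition 1.2.1.** The only standard cell of $\mathbb R^0$ is $\mathbb R^0$. A *standard cell* of $\mathbb R^\ell$ is a set of the form
$$\{(x',y);\ x'\in\sigma',\ y=f(x')\}\quad\text{or}\quad\{(x',y);\ x'\in\sigma',\ f(x')<y<g(x')\},$$
where $\sigma'$ is a standard cell of $\mathbb R^{\ell-1}$ and $f<g$ are Lipschitz subanalytic functions on $\sigma'$. A *Lipschitz cell* is the image of a standard cell by a linear automorphism.

We use the following result; see [Ku92, Theorem A] and its restatement in [Pa16].

**Theorem 1.2.2** (Kurdyka). *Given finitely many bounded subanalytic subsets $X_i$ of $\mathbb R^\ell$, there are finitely many disjoint Lipschitz cells such that each $X_i$ is a union of some of them.*

A *cell stratification* of a compact set is a finite partition into Lipschitz cells in which the closure of each cell is a union of cells.

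**Lemma 1.2.3.** *Let $K\subset M$ be compact and subanalytic, and let $X_1,\dots,X_m$ be subanalytic subsets of $K$. Then $K$ has a cell stratification in which each $X_i$ is a union of cells.*

*Proof.* We use induction on $e=\dim K$. Let $K'$ be the set of points near which $K$ is a $C^1$ submanifold of dimension $e$. It is subanalytic and open in $K$, and $\dim(K\setminus K')<e$. Partition $K'$ into Lipschitz cells compatibly with the $X_i$.

By invariance of domain, the cells $\sigma$ of dimension $e$ are open in $K$. The complement $K_1$ of their union is therefore compact, has dimension $<e$, and contains their frontiers $\bar\sigma\setminus\sigma$. Apply the induction hypothesis to $K_1$, with these frontiers and the sets $X_i\cap K_1$. ∎

**Lemma 1.2.4.** *For a Lipschitz cell $\sigma$ there is a Lipschitz map $[0,1]\times\mathbb R^\ell\to\bar\sigma$, $(t,y)\mapsto\pi_t^\sigma(y)$, such that $\pi_0^\sigma$ is the identity on $\bar\sigma$, $\pi^\sigma_t$ takes values in $\sigma$ for $t>0$, and $\pi_1^\sigma$ is constant. Consequently, if $\sigma\subset Y\subset\bar\sigma\subset M$, then:*

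(i) *$Y$ is contractible;*

(ii) *there is $L\geq1$ such that the inclusion $Y\cap B(x,r)\subset Y\cap B(x,Lr)$ is null-homotopic for all $x$ and $r$.*

*Proof.* We may assume that $\sigma$ is standard. Put $g=f$ in the case of a graph, and extend $f$ and $g$ continuously to $\overline{\sigma'}$. Set $z=\pi_t^{\sigma'}(x')$, $a=f(z)$, $b=g(z)$, and define inductively
$$\pi^\sigma_t(x',y)=\Bigl(z,\ (1-t)\max\{a,\min\{y,b\}\}+t\,\tfrac{a+b}2\Bigr).$$
This map has the required properties, and it contracts $Y$.

For (ii), choose $y_0\in Y\cap B(x,r)$ and use the homotopy
$$(u,y)\mapsto\pi^\sigma_{u(1-u)\min(r,1)}\bigl((1-u)y+uy_0\bigr).$$
It stays in $Y$ and moves each point by $O(r)$. ∎

**Proposition 1.2.5.** *Let $\sigma\subset M$ be a Lipschitz cell. Every $V\in\mathrm{Op}$ has a linear covering $\{V_i\}$ such that each $V_i\cap\bar\sigma$ is empty or contractible within $V\cap\bar\sigma$.*

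*Proof.* Partition $V\cap\bar\sigma$ into Lipschitz cells $\tau$. For $0<\eta\le1$ put
$$V_0=V\setminus\bar\sigma,\qquad V_\tau=\{y\in M;\ d(y,\tau)<\eta\,d_V(y)\}.$$
Let $x\in V$ and $r=\eta\,d_V(x)/4$. If $B(x,r)$ misses $\bar\sigma$, it lies in $V_0$. Otherwise it meets some $\tau$, and its points satisfy $d(y,\tau)<2r\le\eta\,d_V(y)$, so it lies in $V_\tau$. Thus these sets form a linear covering of $V$.

For $y\in V_\tau\cap\bar\sigma$ put $h(y)=\pi^\tau_{\eta d_V(y)}(y)\in\tau$. Then $|h(y)-y|\le C\eta\,d_V(y)$, with $C$ independent of $\eta$. The homotopy $\pi_0^\sigma((1-u)y+uh(y))$ stays in $\bar\sigma$, at distance $O(\eta\,d_V(y))$ from $y$. For $\eta$ small it therefore stays in $V\cap\bar\sigma$. It joins the inclusion to the map $h$, which factors through the contractible set $\tau$. ∎

## Chapter 2. Direct images of constructible sheaves

### 2.1 A finite model

Fix a compact subanalytic set $K\subset M$, a cell stratification $\Sigma$ of $K$, and a set $\Omega\in\mathrm{Op}$ containing $K$. We order $\Sigma$ by setting $\tau\le\sigma$ if $\tau\subset\bar\sigma$.

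Let $\mathrm{Mod}_\Sigma$ be the abelian category of sheaves on $M$ which are supported in $K$ and are constant, with finitely generated stalks, on each cell. By Lemmas 1.2.3 and 1.2.4 (i), every compactly supported $\mathbb R$-constructible sheaf belongs to such a category. For a finitely generated module $A$, the constant sheaf $A_{\bar\sigma}$ on $\bar\sigma$ belongs to $\mathrm{Mod}_\Sigma$.

**Lemma 2.1.1.** *Let $(u^j\colon T^j\to T'^j)_{j\geq0}$ be a morphism of cohomological $\delta$-functors on $\mathrm{Mod}_\Sigma$. If it is an isomorphism on all the sheaves $A_{\bar\sigma}$, it is an isomorphism.*

*Proof.* Let $i_\sigma\colon\sigma\to M$ be the inclusion. Lemma 1.2.4 (ii), with $Y=\sigma$, gives $i_{\sigma*}A_\sigma\simeq A_{\bar\sigma}$. Hence any $G\in\mathrm{Mod}_\Sigma$ embeds in $I=\bigoplus_\sigma i_{\sigma*}i_\sigma^{-1}G$, on which $u$ is an isomorphism.

Assume that $u^{j-1}$ is always an isomorphism, and compare the long exact sequences of $0\to G\to I\to I/G\to0$. The five lemma shows first that $u^j$ is always injective, and then that it is always surjective. ∎

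A subset $S\subset\Sigma$ is *open* if $\tau\in S$ and $\tau\le\sigma$ imply $\sigma\in S$. For such a subset put
$$W_S=\Omega\setminus\bigcup_{\sigma\notin S}\bar\sigma .$$
If $\sigma\in S$, then $\sigma\subset W_S\cap\bar\sigma\subset\bar\sigma$. Hence Lemma 1.2.4 (i) gives
$$H^j(W_S;A_{\bar\sigma})=\begin{cases}A&\text{if }\sigma\in S\text{ and }j=0,\\0&\text{otherwise.}\end{cases}\tag{2.1}$$

To a point $\mathfrak p$ containing $\Omega$ we attach the open subset $S(\mathfrak p)=\{\sigma;\ \Omega\setminus\bar\sigma\notin\mathfrak p\}$. Then $W_S\in\mathfrak p$ if and only if $S(\mathfrak p)\subset S$.

**Proposition 2.1.2.** *Let $G\in\mathrm{Mod}_\Sigma$ and $j\geq0$. If $\Omega\notin\mathfrak p$, then $(R^j\rho_*G)_{\mathfrak p}=0$. If $\Omega\in\mathfrak p$, the natural map*
$$H^j(W_{S(\mathfrak p)};G)\to(R^j\rho_*G)_{\mathfrak p}$$
*is an isomorphism.*

*Proof.* The stalk is $\varinjlim_{V\in\mathfrak p}H^j(V;G)$. For every $V$, the sets $V\cap\Omega$ and $V\setminus K$ form a linear covering of $V$. This proves the first assertion.

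For the second one we may take $G=A_{\bar\sigma}$, by Lemma 2.1.1. If $\sigma\notin S(\mathfrak p)$, both sides vanish. If $\sigma\in S(\mathfrak p)$, every $V\in\mathfrak p$ meets $\bar\sigma$, and $\varinjlim_{V\in\mathfrak p}\widetilde H^j(V\cap\bar\sigma;A)=0$ by Proposition 1.2.5. We conclude by (2.1). ∎

**Pinched subsets.** For a nonempty open subset $S$, we compare $W_S$ with the family $\{W_S\setminus\bar\sigma\}_{\sigma\in S}$. Put
$$d_S=d_{W_S},\qquad\delta_S=\max_{\sigma\in S}d_{W_S\setminus\bar\sigma}=\min\Bigl\{d_S,\ \max_{\sigma\in S}d(\cdot,\sigma)\Bigr\},$$
and define a sheaf on $M_{\rm sal}$ by
$$N_S=\mathbf k_{W_S}\Big/\sum_{\sigma\in S}\mathbf k_{W_S\setminus\bar\sigma}.$$
We also set $N_\emptyset=\mathbf k_{W_\emptyset}$. The stalk of $N_S$ at $\mathfrak p$ is $\mathbf k$ if $\Omega\in\mathfrak p$ and $S(\mathfrak p)=S$, and it is $0$ otherwise.

**Definition 2.1.3.** A nonempty open subset $S$ is *pinched* if $\delta_S>0$ on $W_S$ and $d_S/\delta_S$ is unbounded on $W_S$. In other words, the sets $W_S\setminus\bar\sigma$, for $\sigma\in S$, cover $W_S$, but not linearly.

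**Lemma 2.1.4.** *Let $S$ be open and nonempty.*

(i) *If $\delta_S$ vanishes at a point of $W_S$, then $H^j(W_S;G)=0$ for all $j\geq1$ and $G\in\mathrm{Mod}_\Sigma$.*

(ii) *If $d_S\lesssim\delta_S$, then $N_S=0$.*

(iii) *If $S$ is pinched, then $S=S(\mathfrak p)$ for some point $\mathfrak p$. Moreover, there are a $C^1$ arc $x\colon[0,t_0)\to M$ and numbers $\alpha>\beta\ge1$ such that $\delta_S(x(t))\asymp t^\alpha$ and $d_S(x(t))\asymp t^\beta$.*

*Proof.* (i) Let $x\in W_S$ with $\delta_S(x)=0$. Then $\sigma\in S$ if and only if $x\in\bar\sigma$. By (2.1) and Lemma 2.1.1, the restriction $H^j(W_S;G)\to H^j(\{x\};G)$ is an isomorphism.

(ii) The sets $W_S\setminus\bar\sigma$ form a linear covering of $W_S$, so all the stalks of $N_S$ vanish.

(iii) Apply curve selection to the set $\{(x,u)\in W_S\times(0,1);\ \delta_S(x)<u\,d_S(x)\}$, at a point of its closure where $u=0$. We get a subanalytic arc in $W_S$ along which $\delta_S/d_S\to0$. Its limit $x(0)$ lies outside $W_S$, since this ratio is continuous and positive on $W_S$.

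Parametrize the arc by $t=|x(t)-x(0)|$. Puiseux expansions show that it is $C^1$ up to $t=0$, and they provide the exponents $\alpha>\beta$. We have $\beta\geq1$ because $d_S(x(t))\le t$.

Finally, let $\mathfrak p$ consist of the sets $V$ such that $d_V(x(t))/t^\alpha\to\infty$. For each $V$ this ratio has a limit in $[0,\infty]$, so $\mathfrak p$ is a point. It contains $W_S$ and none of the sets $W_S\setminus\bar\sigma$ with $\sigma\in S$. Thus $S(\mathfrak p)=S$. ∎

**Theorem 2.1.5.** *Let $G\in\mathrm{Mod}_\Sigma$ and $j\ge1$. The sheaf $R^j\rho_*G$ has a finite filtration whose graded pieces are*
$$N_S\otimes H^j(W_S;G),\qquad S\text{ pinched}.$$
*It vanishes if and only if $H^j(W_S;G)=0$ for every pinched $S$.*

*Proof.* List the open subsets $S_0,S_1,\dots$ of $\Sigma$ by nondecreasing cardinality. Put $J_a=\sum_{b\le a}\mathbf k_{W_{S_b}}\subset\mathbf k_\Omega$ and $J_{-1}=0$. The stalk of $J_a$ is $\mathbf k$ if $\Omega\in\mathfrak p$ and $S(\mathfrak p)$ has index at most $a$, and it is $0$ otherwise. Hence $\mathbf k_{W_{S_a}}\to J_a$ induces an isomorphism $N_{S_a}\simeq J_a/J_{a-1}$.

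Looking at stalks again, the sheaves $J_a\otimes R^j\rho_*G$ form an exhaustive filtration of $R^j\rho_*G$, with graded pieces $N_S\otimes R^j\rho_*G$. By Proposition 2.1.2, the natural morphism
$$\mathbf k_{W_S}\otimes H^j(W_S;G)\to R^j\rho_*G$$
becomes an isomorphism after tensoring with $N_S$. The empty subset contributes nothing, since $G$ vanishes on $W_\emptyset$. Both assertions now follow from Lemma 2.1.4. ∎

**Sections on an arbitrary open set.** Let $U\in\mathrm{Op}$. Take $K=\overline U$, and take $\Sigma$ such that $U$ is a union of cells. Let $\Delta_q$ be the set of chains $\sigma_0<\dots<\sigma_q$ with $\sigma_q\subset U$. It is empty for $q>n$.

**Theorem 2.1.6.** *Let $F$ be a $\Gamma$-acyclic sheaf on $M_{\rm sal}$. Then $R\Gamma(U;\rho^!F)$ is represented by the total complex of the double complex whose column of index $-q$ is*
$$\bigoplus_{(\sigma_0<\dots<\sigma_q)\in\Delta_q}\bigl[F(\Omega)\to F(\Omega\setminus\bar\sigma_0)\bigr],$$
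*in vertical degrees $0$ and $1$. The horizontal differential is the alternating sum of the restriction maps obtained by omitting one $\sigma_i$, where chains outside $\Delta_{q-1}$ contribute $0$.*

*Proof.* Put $I^q=\bigoplus_{\Delta_q}\mathbf k_{\bar\sigma_0}$, with the simplicial coboundary. At a point of a cell $\tau$, the ordinary stalk of $I^\bullet$ is the cochain complex of the order complex of $\{\sigma;\ \sigma\ge\tau\}$, relative to that of $\{\sigma;\ \sigma\geq\tau,\ \sigma\not\subset U\}$. The first order complex is a cone. The second is empty if $\tau\subset U$, and is a cone otherwise. Hence $\mathbf k_U\to I^\bullet$ is a resolution.

By Proposition 2.1.2 and (2.1), we have $R\rho_*\mathbf k_{\bar\sigma}\simeq\mathbf k_\Omega/\mathbf k_{\Omega\setminus\bar\sigma}$, compatibly with restrictions. So $R\rho_*\mathbf k_U$ is represented by the total complex of $\bigoplus_{\Delta_\bullet}[\mathbf k_{\Omega\setminus\bar\sigma_0}\to\mathbf k_\Omega]$. Its terms are acyclic for $\mathrm{Hom}(\cdot,F)$, and applying this functor gives the result. ∎

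### 2.2 Cohomology of balls

**Lemma 2.2.1.** *Let $G\in\mathrm{Mod}_\Sigma$ and $j\ge0$. The following holds for every sufficiently large $\lambda$. Let $S$ be open and nonempty, and let $x\in M$ and $r>0$ satisfy $\delta_S(x)\le r$ and $\lambda r\le d_S(x)$. Then:*

(i) *the map $H^j(W_S;G)\to H^j(B(x,\lambda r);G)$ is injective;*

(ii) *the modules $H^j(W_S;G)$ and $H^j(B(x,\lambda r);G)$ have the same image in $H^j(B(x,r);G)$.*

*Proof.* Suppose not. Then there are a fixed $S$ and counterexamples $(\lambda_m,x_m,r_m)$ with $1<\lambda_m\to\infty$, which all violate (i) or all violate (ii).

For a sequence of modules, write $\prod^*E_m=\prod_mE_m/\bigoplus_mE_m$. Consider the sequences $R=(R_m)$ with $r_m\leq R_m\le\lambda_mr_m$ and $R_m/r_m\to\infty$. They are stable under minimum, so restriction to smaller balls gives a filtrant inductive limit
$$T^i(G)=\varinjlim_R\ {\prod}^*H^i(B(x_m,R_m);G).$$
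This is a $\delta$-functor on $\mathrm{Mod}_\Sigma$. We claim that the morphism $\prod^*H^i(W_S;G)\to T^i(G)$ is an isomorphism.

By Lemma 2.1.1 it is enough to take $G=A_{\bar\sigma}$. If $\sigma\notin S$, both sides vanish. If $\sigma\in S$, then $d(x_m,\sigma)\le r_m$, so the balls meet $\bar\sigma$ for large $m$. By Lemma 1.2.4 (ii), replacing $R_m$ by $R_m/L$ for large $m$ kills the reduced cohomology of $\bar\sigma\cap B(x_m,R_m)$. The claim follows from (2.1).

If (i) failed for every $m$, nonzero elements of the kernels would contradict the injectivity of this morphism. Next take any classes $b_m\in H^j(B(x_m,\lambda_mr_m);G)$. By surjectivity, there are $a_m\in H^j(W_S;G)$ and a sequence $R$ such that $a_m$ and $b_m$ agree on $B(x_m,R_m)$ for large $m$. They then agree on $B(x_m,r_m)$, so (ii) cannot fail for every $m$ either. ∎

**Theorem 2.2.2.** *Let $G$ be an $\mathbb R$-constructible sheaf with compact support, and let $j\ge1$. Then $R^j\rho_*G=0$ if and only if there is $\varepsilon\in(0,1]$ such that the map*
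$$H^j(B(x,r);G)\to H^j(B(x,\varepsilon r);G)\tag{2.2}$$
*vanishes for all $x\in M$ and $0<r\le1$.*

*Proof.* Choose $\Sigma$ with $G\in\mathrm{Mod}_\Sigma$, and $\lambda$ as in Lemma 2.2.1. We use the criterion of Theorem 2.1.5.

(a) Assume that the maps (2.2) vanish, and let $S$ be pinched. Choose $x\in W_S$ with $\delta_S(x)\le\varepsilon d_S(x)/\lambda$. The composition
$$H^j(W_S;G)\to H^j(B(x,d_S(x));G)\to H^j(B(x,\varepsilon d_S(x));G)$$
is zero by assumption, and injective by Lemma 2.2.1 (i). Hence $H^j(W_S;G)=0$.

(b) Assume that $R^j\rho_*G=0$. By Lemma 2.1.4 (i) and Theorem 2.1.5, each nonempty open $S$ satisfies $H^j(W_S;G)=0$ or $d_S\lesssim\delta_S$. Increase $\lambda$ so that $d_S<\lambda\delta_S$ on $W_S$ for all $S$ of the second kind. Choose $r_0\in(0,1]$ such that $d_\Omega(x)\geq r_0$ whenever $d(x,K)\le r_0$.

Let $x\in M$ and $0<R\le r_0$. Among the $|\Sigma|+1$ intervals $(\lambda^{-i-1}R,\lambda^{-i}R]$ with $0\le i\le|\Sigma|$, one contains none of the numbers $d(x,\sigma)$. Write it as $(r,\lambda r]$, and consider the open subset $S=\{\sigma;\ d(x,\sigma)\le r\}$.

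If $S$ is empty, then $G$ vanishes on $B(x,r)$. Otherwise $\delta_S(x)\le r$ and $d_S(x)\geq\lambda r$. So $S$ is not of the second kind, and $H^j(W_S;G)=0$. By Lemma 2.2.1 (ii), the restriction from $B(x,\lambda r)$ to $B(x,r)$ is zero in degree $j$. Hence (2.2) vanishes with $\varepsilon=r_0\lambda^{-|\Sigma|-1}$. ∎

### 2.3 Open sets with linearly acyclic complement

Let $U\in\mathrm{Op}$ and $Z=M\setminus U$.

**Definition 2.3.1.** The set $Z$ is *linearly acyclic in degree $i\geq 0$* (over $\mathbf k$) if there is $\varepsilon\in(0,1]$ such that the map
$$\widetilde H^i(Z\cap B(x,r);\mathbf k)\to\widetilde H^i(Z\cap B(x,\varepsilon r);\mathbf k)$$
vanishes for all $x\in\partial U$ and $0<r\le1$. It is *linearly acyclic* if this holds for $0\le i\le n-2$.

In degree $0$, the condition says that $Z\cap B(x,\varepsilon r)$ lies in one connected component of $Z\cap B(x,r)$. On a surface this is the only condition.

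**Theorem 2.3.2.** *For $j\ge1$, the sheaf $R^j\rho_*\mathbf k_U$ vanishes if and only if $Z$ is linearly acyclic in degree $j-1$. It always vanishes for $j\geq n$. Moreover, the following are equivalent:*

(i) *$Z$ is linearly acyclic;*

(ii) *$R\rho_*\mathbf k_U$ is concentrated in degree $0$;*

(iii) *$(*)$ is an isomorphism for every $F\in D^+(\mathbf k_{M_{\rm sal}})$;*

(iv) *$R\Gamma(U;\rho^!F)$ is concentrated in degree $0$ for every $\Gamma$-acyclic sheaf $F$.*

*Proof.* We apply Theorem 2.2.2 to $\mathbf k_U$. In both conditions only small radii matter, since $\varepsilon$ can be decreased.

A small ball which misses $\partial U$ has no higher cohomology with coefficients in $\mathbf k_U$. If $B(x,\varepsilon r)$ contains a point $z\in\partial U$ and $\varepsilon\le1/4$, then
$$B(x,\varepsilon r)\subset B(z,2\varepsilon r)\subset B(z,r/2)\subset B(x,r).$$
So it is enough to consider centers in $\partial U$. For a small ball $B$ with such a center, the exact sequence $0\to\mathbf k_U\to\mathbf k_M\to\mathbf k_Z\to0$ gives $H^j(B;\mathbf k_U)\simeq\widetilde H^{j-1}(Z\cap B;\mathbf k)$. This proves the first assertion.

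The set $U$ has finitely many connected components, so a small ball $B$ contains none of them. Each component of the $n$-manifold $\overline B\cap U$ then has nonempty boundary. Hence $H^j(\overline B;\mathbf k_U)=H^j_c(\overline B\cap U;\mathbf k)=0$ for $j\ge n$. This gives the second assertion, and the equivalence of (i) and (ii).

The triangle (1.1) shows that (ii) implies (iii), and (iii) clearly implies (iv). If $F$ is injective, it is $\Gamma$-acyclic and $H^{-j}(U;\rho^!F)\simeq\mathrm{Hom}(R^j\rho_*\mathbf k_U,F)$. So (iv) implies (ii). ∎

**Example 2.3.3.** Let $P$ be a nonempty compact polyhedron in the unit ball of $\mathbb R^{n-1}$. For an interval $I\subset[0,1]$, put
$$Z_I=\{(t,t^2y);\ t\in I,\ y\in P\}.$$
Let $U_P$ be the complement of the horn $Z_{[0,1]}$ in a large open ball of $\mathbb R^n$. Then, for $j\geq1$,
$$R^j\rho_*\mathbf k_{U_P}=0\iff\widetilde H^{j-1}(P;\mathbf k)=0.$$

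To see this, let $x\in Z_{\{t\}}$. If $r\ge t^2$ and $I=[t-r,t+r]\cap[0,1]$, then $Z\cap B(x,r)\subset Z_I\subset B(x,6r)$. The set $Z_I$ is contractible or homotopy equivalent to $P$. If $r/t^2$ is small, then $Z\cap B(x,r)$ contracts in $Z\cap B(x,Cr)$. Indeed, $P$ is a Lipschitz neighborhood retract, and near $x$ the horn is uniformly bi-Lipschitz to the product of an interval with $t^2P$. The remaining radii are comparable to $t^2$. So the condition on $P$ is sufficient.

Conversely, fix $\varepsilon$, take $t$ small and put $r=t/2$. The composition $Z_{\{t\}}\subset Z\cap B(x,\varepsilon r)\subset Z\cap B(x,r)\subset Z_I$ is a homotopy equivalence. So the condition is necessary.

Taking spheres for $P$, we see that each degree $1\le j\le n-1$ occurs alone. Taking a real projective plane in $\mathbb R^4$, we get an open set whose complement is linearly acyclic over $\mathbb C$ but not over $\mathbb Z/2$.

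**Example 2.3.4.** We construct an open subset of $\mathbb R^4$ which is not weakly Lipschitz, although its complement is linearly acyclic over every $\mathbf k$. We use a microknot, as in [BDMS24].

Let $\gamma\colon\mathbb R\to\mathbb R^3$ be a piecewise linear long trefoil, with $\gamma(u)=(u,0,0)$ for $|u|\geq1$ and $\gamma((-1,1))\subset(-1,1)^3$. Put $a(t)=t^2(1-t)^2$ and
$$\Phi(t,u)=\bigl(t,a(t)\gamma(u/a(t))\bigr)\ \text{ for }0<t<1,\qquad\Phi(t,u)=(t,u,0,0)\ \text{ otherwise.}$$
The map $\Phi$ is Lipschitz, preserves $t$, and is uniformly bi-Lipschitz in $u$. Hence it is a bi-Lipschitz embedding. Let $B$ be a large ball centered at $0$, and let $U=B\setminus\Phi(\mathbb R^2)$. The complement of $U$ is bi-Lipschitz homeomorphic to the complement of the weakly Lipschitz set $B\setminus(\mathbb R^2\times\{0\})$. It is therefore linearly acyclic over every $\mathbf k$.

By Alexander duality, $H_1(U;\mathbb Z)\simeq\mathbb Z$ is generated by a meridian. Let $\mathcal L$ be the complex local system of rank one on $U$ with monodromy $\zeta=e^{i\pi/3}$, extended by zero. Suppose that $U$ were weakly Lipschitz. Then $\mathcal L$ would locally have a finite Čech resolution, on the left, by sums of sheaves $\mathcal L_{U'}$ with $U'$ Lipschitz. These are locally isomorphic to $\mathbb C_{U'}$. So [GS16, Theorem 2.4.17] would give $R^1\rho_*\mathcal L=0$.

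Now consider the open cubes $C_r$ with center $(t,0)$ and half-side $r$, where $3t^2\le r\le t/2$. The sets $C_r\cap U$ have the homotopy type of the trefoil complement, and the inclusions between them are homotopy equivalences. Since $\zeta\ne1$ and the surface is locally flat in $C_r$, we have $H^1(C_r;\mathcal L)\simeq H^1(C_r\cap U;\mathcal L)$. This group is nonzero, because $\zeta$ is a root of the Alexander polynomial $X^2-X+1$. Letting $t\to0$, we contradict Theorem 2.2.2.

## Chapter 3. Sheaves of functions with growth

From now on $\mathbf k=\mathbb C$.

### 3.1 Weights

A *weight* is a function $w=\max_id_{V_i}$, where $\{V_i\}$ is a finite family in $\mathrm{Op}$. Put $\mathbb C_w=\sum_i\mathbb C_{V_i}\subset\mathbb C_{M_{\rm sal}}$. This subsheaf depends only on $w$, since $d_V\le w$ implies that $\{V\cap V_i\}$ is a linear covering of $V$. Weights are stable under maximum and minimum. Looking at stalks, we get an exact sequence
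$$0\to\mathbb C_{\min(w_1,w_2)}\to\mathbb C_{w_1}\oplus\mathbb C_{w_2}\to\mathbb C_{\max(w_1,w_2)}\to0.\tag{3.1}$$

Fix finitely many analytic vector fields spanning $TM$. Let $|f|_l$ be the pointwise sum of the moduli of the derivatives of $f$ of order $\le l$ along these fields. In this chapter, $\mathcal F$ is one of the following sheaves of [GS16, §4.2]. We denote by $\mathcal F(w)$ the space of smooth functions on $\{w>0\}$ which satisfy the corresponding estimates.

- $\mathcal C^{\infty,s}$, for $s\geq0$: $\ |f|_l\lesssim w^{-s-l}$ for all $l$.
- $\mathcal C^{\infty,{\rm tp\,st}}$: the same estimates, for some $s$.
- $\mathcal C^{\infty,{\rm gev}(s)}$, for $s>1$: $\ |f|_l\lesssim\exp(hw^{1-s})$ for all $l$ and all $h>0$.
- $\mathcal C^{\infty,{\rm gev}\{s\}}$, for $s>1$: for each $l$, the same estimate for some $h>0$.

Thus $\mathcal F(d_V)=\mathcal F(V)$. These sheaves are $\Gamma$-acyclic by [GS16, Corollary 4.3.5].

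Each weight $w$ has a *regularization*: a smooth function $\tilde w$ on $\{w>0\}$ with $\tilde w\asymp w$, $\tilde w\le w$ and $|\tilde w|_l\lesssim w^{1-l}$. To get one, extend $w$ to a nonnegative Lipschitz function on $\mathbb R^\ell$. Take the regularized distance [St70, Ch. VI, §2] to its epigraph, restrict it to $M\times\{0\}$, and multiply by a small constant.

**Lemma 3.1.1.** *For every weight $w$, one has $\mathrm{RHom}(\mathbb C_w,\mathcal F)\simeq\mathcal F(w)$.*

*Proof.* We first check that the sequence
$$0\to\mathcal F(\max(w_1,w_2))\to\mathcal F(w_1)\oplus\mathcal F(w_2)\to\mathcal F(\min(w_1,w_2))\to0$$
is exact. Only the surjectivity needs a proof.

Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\psi=\theta(\tilde w_1/\tilde w_2)$ belongs to $\mathcal C^{\infty,0}(\min(w_1,w_2))$. Let $f\in\mathcal F(\min(w_1,w_2))$. On the support of $\psi$ we have $w_1\lesssim w_2$. So $\psi f$ vanishes near the points where $w_1>0=w_2$, and its extension by zero belongs to $\mathcal F(w_1)$. In the same way, $(1-\psi)f$ extends to an element of $\mathcal F(w_2)$.

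We now argue by induction on the number of sets $V_i$. For one set, the lemma is the $\Gamma$-acyclicity of $\mathcal F$. The induction step follows from (3.1) and the sequence above, since $\min(w,d_V)=\max_id_{V_i\cap V}$. ∎

**Lemma 3.1.2.** *Let $S$ be pinched, and put $Q_S=\mathcal F(\delta_S)/\mathcal F(d_S)$. Then $\mathrm{RHom}(N_S,\mathcal F)\simeq Q_S[-1]$ and $Q_S\neq0$.*

*Proof.* We have $N_S=\mathbb C_{d_S}/\mathbb C_{\delta_S}$. Both weights are positive exactly on $W_S$, so $\mathcal F(d_S)\to\mathcal F(\delta_S)$ is injective. The first assertion follows from Lemma 3.1.1.

Take points $x_m$ on the arc of Lemma 2.1.4 (iii), and put $d_m=d_S(x_m)$ and $\delta_m=\delta_S(x_m)$. We can arrange that
$$d_{m+1}\le d_m/4,\qquad\delta_m\asymp d_m^{\alpha/\beta}.\tag{3.2}$$
The balls $B(x_m,d_m/2)$ are then disjoint and form a locally finite family in $W_S$. Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1/4)$. Put
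$$f(y)=\sum_ma_m\,\chi\bigl(|y-x_m|^2/\delta_m^2\bigr).$$
On the support of the $m$-th term we have $\delta_S\asymp\delta_m$ and $d_S\asymp d_m$, and the supremum of $|f|_l$ is comparable to $a_m\delta_m^{-l}$.

For $a_m=1$, the function $f$ belongs to $\mathcal C^{\infty,0}(\delta_S)$. It belongs to no $\mathcal C^{\infty,s}(d_S)$, since $\alpha l>\beta(s+l)$ for large $l$. For $a_m=\exp((\delta_md_m)^{(1-s)/2})$, it belongs to $\mathcal C^{\infty,{\rm gev}(s)}(\delta_S)$ but not to $\mathcal C^{\infty,{\rm gev}\{s\}}(d_S)$. This covers the four cases. ∎

### 3.2 Cohomology on an arbitrary open set

Let $U\in\mathrm{Op}$, and let $\Sigma$ be a cell stratification of $\overline U$ in which $U$ is a union of cells. The spaces $H^j(W_S;\mathbb C_U)$ are finite dimensional. Their duals are the relative homology groups $H_j(W_S,W_S\setminus U;\mathbb C)$.

**Theorem 3.2.1.** *For $j\geq1$ put $E_j=\mathrm{Ext}^1(R^j\rho_*\mathbb C_U,\mathcal F)$.*

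(i) *The space $E_j$ has a finite filtration whose graded pieces are*
$$H_j(W_S,W_S\setminus U;\mathbb C)\otimes\bigl(\mathcal F(\delta_S)/\mathcal F(d_S)\bigr),\qquad S\text{ pinched}.$$
*It vanishes if and only if $M\setminus U$ is linearly acyclic in degree $j-1$.*

(ii) *One has $H^i(U;\rho^!\mathcal F)=0$ for $i>0$, and $H^{1-j}(U;\rho^!\mathcal F)\simeq E_j$ for $j\ge2$. In degree $0$ there is an exact sequence*
$$0\to E_1\to H^0(U;\rho^!\mathcal F)\to\mathcal F(U)\to0.$$

(iii) *The morphism $R\Gamma(U;\rho^!\mathcal F)\to\mathcal F(U)$ is an isomorphism if and only if $M\setminus U$ is linearly acyclic.*

*Proof.* By Theorem 2.1.5 and Lemma 3.1.2, the object $\mathrm{RHom}(R^j\rho_*\mathbb C_U,\mathcal F)$ is concentrated in degree $1$, and $E_j$ has the stated filtration. Since every $Q_S$ is nonzero, $E_j$ vanishes exactly when $R^j\rho_*\mathbb C_U$ does. Theorem 2.3.2 then gives (i).

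The truncation triangles now show that the cohomology of $\mathrm{RHom}(\tau^{\geq1}R\rho_*\mathbb C_U,\mathcal F)$ is $E_j$ in degree $1-j$ for $j\geq1$, and is zero in positive degrees. So (ii) and (iii) follow from (1.1). ∎

Together with Theorem 2.3.2, this proves the main theorem.

## Chapter 4. Holomorphic functions with growth

In this chapter $M=\mathbb C^\nu=\mathbb R^n$, with $n=2\nu$. We keep $U$ and $\Sigma$ as in §3.2.

### 4.1 Codimension

A *disc* is a closed ball in a real affine subspace. Let $c$ be an integer with $1\le c\le n-1$.

**Definition 4.1.1.** (a) The set $M\setminus U$ is *linearly acyclic in codimension $\le c$* if there is $\varepsilon\in(0,1]$ with the following property. Every disc of dimension $n-c$ and radius $r\le1$ contains a point $x$ at which the maps (2.2), for $G=\mathbb C_U$, vanish for all $j\ge1$.

(b) A pinched subset $S$ *has codimension $\le c$* if, for every $\varepsilon>0$, there is a disc of dimension $n-c$, of some radius $r>0$, on which $\delta_S\le\varepsilon r$ and $d_S\ge r$.

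**Lemma 4.1.2.** (i) *The set $M\setminus U$ is linearly acyclic in codimension $\le c$ if and only if $H^j(W_S;\mathbb C_U)=0$ for all $j\ge1$ and all pinched $S$ of codimension $\le c$.*

(ii) *Every pinched subset has codimension $\le n-1$. Hence linear acyclicity in codimension $\le n-1$ is the same as linear acyclicity.*

*Proof.* (i) Choose $\lambda$ as in Lemma 2.2.1 for all $j\leq n$; higher cohomology vanishes. Assume that the condition of Definition 4.1.1 (a) holds, and let $S$ have codimension $\le c$. Take a disc of radius $r$ on which $\delta_S\le\varepsilon r/\lambda$ and $d_S\geq r$, and a point $x$ of this disc at which the maps (2.2) vanish. The map $H^j(W_S;\mathbb C_U)\to H^j(B(x,\varepsilon r);\mathbb C_U)$ is both zero and injective, so its source vanishes.

Conversely, assume that the condition fails. Then there are discs $D_m$ of radius $r_m\le1$ such that, at each point of $D_m$, some map (2.2) with $\varepsilon=1/m$ is nonzero. In particular, $D_m$ lies within distance $r_m/m$ of $\overline U$.

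Parametrize $D_m$ by a similarity $\phi_m$ defined on the unit disc. After passing to a subsequence, the $1$-Lipschitz functions $\min\{1,d(\phi_m(\cdot),\sigma)/r_m\}$ converge uniformly to functions $f_\sigma$. By shrinking finitely many times, we find a subdisc $D'$ of the same dimension on which each $f_\sigma$ is either identically zero or everywhere positive.

The subset $S=\{\sigma;\ f_\sigma|_{D'}=0\}$ is open and nonempty. For large $m$, we have on $\phi_m(D')$
$$\delta_S\le\varepsilon_mr_m,\qquad d_S\ge ar_m,$$
where $1/m\le\varepsilon_m\to0$ and $a\in(0,1]$ is fixed. For large $m$, the nonzero map (2.2) factors through the restriction from $B(x,\lambda\varepsilon_mr_m)$ to $B(x,\varepsilon_mr_m)$. Lemma 2.2.1 (ii) then gives $H^j(W_S;\mathbb C_U)\ne0$ for some $j\geq1$. By Lemma 2.1.4 (i), $S$ is pinched. Shrinking $D'$ to a radius at most $a$, we see that $S$ has codimension $\le c$.

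(ii) Take the arc of Lemma 2.1.4 (iii), and put $r=t^{(\alpha+\beta)/2}=o(t)$. For $|u|\le r$ we have $x(t)+ux'(0)=x(t+u)+o(r)$. On this segment, $\delta_S/r\to0$ and $d_S/r\to\infty$ as $t\to0$. ∎

We next express the codimension by an integral condition, of the type introduced by Aikawa. See [LT13] for the relation between such conditions and covering numbers. We need two facts about a bounded subanalytic family of compact subsets of $\mathbb R^n$.

- The Hausdorff limits of its nonempty members all belong to one bounded subanalytic family [LS04].
- There is $C$ such that each member of dimension $\le e$ is covered by at most $C\theta^{-e}$ balls of radius $\theta$, for all $0<\theta\le1$ [YC04, Ch. 3 and 5].

**Lemma 4.1.3.** *Let $S$ be pinched, let $p\ge1$ be real, and put $c=\min\{n-1,\lfloor p\rfloor\}$. The estimate*
$$\int_{B(x,r)}\delta_S^{-p}\lesssim r^{n-p}\qquad\text{for all }x\in W_S\text{ and }0<r\le d_S(x)/2\tag{4.1}$$
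*fails if and only if $S$ has codimension $\le c$.*

*Proof.* (a) Consider a disc as in Definition 4.1.1 (b), with center $x$. On $B(x,r/2)$, the function $\delta_S$ is at most $\varepsilon r$ plus the distance to the plane of the disc. Hence
$$r^{p-n}\int_{B(x,r/2)}\delta_S^{-p}\gtrsim\int_{\{v\in\mathbb R^c;\,|v|<1/4\}}(\varepsilon+|v|)^{-p}\,dv.$$
Since $p\ge c$, the right-hand side tends to infinity as $\varepsilon\to0$.

(b) Assume that $S$ does not have codimension $\le c$. By Lemma 4.1.2 (ii) we have $c<n-1$, so $p<c+1$. Call a pair $(x,r)$ *admissible* if $0<r\le d_S(x)/2$. For such a pair and $0<\eta\le1$, put
$$Y(x,r,\eta)=\{v\in\mathbb R^n;\ |v|\le1,\ \delta_S(x+rv)\le\eta r\}.$$

Let $Y$ be a Hausdorff limit of sets $Y(x_m,r_m,\eta_m)$ with $\eta_m\to0$. We claim that $\dim Y\le n-c-1$. Otherwise $Y$ contains a $C^1$ submanifold of dimension $n-c$. Given $\varepsilon>0$, a tangent disc of small radius $a\le1/2$ lies within distance $\varepsilon a$ of $Y$. On its image by $v\mapsto x_m+r_mv$, we have $\delta_S\le2\varepsilon ar_m$ and $d_S\ge ar_m$ for large $m$. This contradicts the assumption on $S$.

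Choose $b$ with $n-c-1<b<n-p$. By the two facts above, there is $\theta\le1/2$ such that every such limit $Y$ is covered by at most $\theta^{-b}$ balls of radius $\theta/4$. By compactness for the Hausdorff distance, there is then $\eta>0$ such that every $Y(x,r,\eta)$ is covered by at most $\theta^{-b}$ balls of radius $\theta/2$. It is thus covered by as many balls of radius $\theta$ centered at its own points.

After rescaling, these balls correspond to pairs $(x',\theta r)$ which are again admissible. By iteration, $Y(x,r,\eta\theta^i)$ is covered by at most $\theta^{-b(i+1)}$ balls of radius $\theta^{i+1}$. Its volume is therefore $O(\theta^{(n-b)i})$, and
$$r^{p-n}\int_{B(x,r)}\delta_S^{-p}\lesssim\sum_{i\geq0}\theta^{(n-b-p)i}<\infty.\qquad∎$$

### 4.2 The $L^\infty$-filtration

For $s\ge0$, let $\mathcal O^s$ be the Dolbeault complex on $M_{\rm sal}$ whose term of degree $q$ consists of the $(0,q)$-forms with coefficients in $\mathcal C^{\infty,s+q}$. These complexes are the steps of the $L^\infty$-filtration on temperate holomorphic functions [GS16, Proposition 5.2.6]. If $U$ is weakly Lipschitz, the complex $\mathcal O^s(U)$ represents $R\Gamma(U;\rho^!\mathcal O^s)$; see [GS16, Corollary 5.2.7].

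Write $\mathcal C^a(w)$ for the forms with coefficients in $\mathcal C^{\infty,a}(w)$. For pinched $S$, let $Q_S^\bullet$ be the Dolbeault complex whose term of degree $q$ consists of the $(0,q)$-forms in $\mathcal C^{s+q}(\delta_S)/\mathcal C^{s+q}(d_S)$. By Lemma 3.1.1,
$$\mathrm{RHom}(N_S,\mathcal O^s)\simeq Q_S^\bullet[-1].$$

**Lemma 4.2.1.** *Let $S$ be pinched, and put $p=s+\nu$.*

(i) *If (4.1) fails, then $H^\nu(Q_S^\bullet)\neq0$.*

(ii) *If (4.1) holds and $s>0$, then $Q_S^\bullet$ is exact.*

(iii) *If $s=0$, then $H^0(Q_S^\bullet)=0$ and $H^1(Q_S^\bullet)\ne0$.*

*Proof.* We write $d$ and $\delta$ for $d_S$ and $\delta_S$.

(i) Assume that $H^\nu(Q_S^\bullet)=0$. Since $\tilde\delta^{-p}\in\mathcal C^{p}(\delta)$, we can write
$$\tilde\delta^{-p}=\sum_i\frac{\partial u_i}{\partial\bar z_i}+h,\qquad|u_i|\lesssim\delta^{1-p},\quad|h|\lesssim d^{-p}.$$
Let $0<r\le d(x)/2$. Choose a Lipschitz function $0\le\psi\le1$, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,3r/2)$, with $|\nabla\psi|\le2/r$. On its support we have $d\geq r/2$, and the integral $I=\int(\psi/\delta)^p$ is finite.

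Multiply the equation by $\psi^p$, integrate by parts, and apply Hölder's inequality. This gives
$$I\lesssim r^{n/p-1}I^{1-1/p}+r^{n-p}.$$
Hence $I\lesssim r^{n-p}$, which implies (4.1).

(ii) We cut off a fundamental solution at a variable radius, as is done for the Laplacian in [GS16, §4.4]. Let $\mathcal K$ be the Bochner–Martinelli–Koppelman convolution kernel. It is smooth away from $0$ and homogeneous of degree $1-n$. For compactly supported forms it satisfies $f=\bar\partial(\mathcal K*f)+\mathcal K*\bar\partial f$. With $\chi$ as in Lemma 3.1.2, define for smooth forms on $W_S$
$$Tf(x)=\int\chi\bigl(|x-y|^2/\tilde d(x)^2\bigr)\,\mathcal K(x-y)f(y)\,dy.$$
Then
$$f=\bar\partial Tf+T\bar\partial f+\Pi f,\tag{4.2}$$
where the kernel of $\Pi$ is a sum of products of $\mathcal K$ with first derivatives of the cutoff. This kernel is smooth, and is supported where $d(x)\lesssim|x-y|<d(x)/2$. Therefore
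$$|\Pi f|_l(x)\lesssim d(x)^{-n-l}\int_{B(x,d(x)/2)}|f|.\tag{4.3}$$
By Hölder's inequality, (4.1) holds for all exponents $a\in[0,p]$. So $\Pi$ maps $\mathcal C^a(\delta)$ to $\mathcal C^a(d)$ for these $a$.

Let $w$ be $\delta$ or $d$, and let $1<a\le p$. We claim that $T$ maps $\mathcal C^a(w)$ to $\mathcal C^{a-1}(w)$. Fix $x$, and split $f=f_1+f_2$ with a smooth cutoff around $x$ whose radius is a small fixed multiple of $w(x)$.

Near $x$ we have $Tf_1=\mathcal K*f_1$. Putting the derivatives on $f_1$ gives $|Tf_1|_l(x)\lesssim w(x)^{1-a-l}$. For $f_2$ we put the derivatives on the kernel, where they are $O(|x-y|^{1-n-l})$. By (4.1), the dyadic annulus of radius $r$ contributes $O(r^{1-a-l})$. The radii involved satisfy $w(x)\lesssim r\le d(x)/2$. Since $a>1$, the sum of these contributions is $O(w(x)^{1-a-l})$. This proves the claim.

The operator $T$ vanishes on functions, and $s+q>1$ for $q\ge1$. By (4.2), $T$ therefore induces a contracting homotopy of $Q_S^\bullet$.

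(iii) For $w=d$, the preceding estimate involves a bounded number of annuli and does not need (4.1). So $T$ always maps $\mathcal C^1(d)$ to $\mathcal C^0(d)$. With (4.2) and (4.3), this gives the following statement.

$(\dagger)$ *Let $u$ be a smooth function on $W_S$ with $\bar\partial u\in\mathcal C^1(d)$. If the means of $|u|$ on the balls $B(x,d(x)/2)$ are bounded, then $u\in\mathcal C^0(d)$.*

In particular $H^0(Q_S^\bullet)=0$. Now use the sequence (3.2) to define
$$u(y)=\sum_m\chi\bigl(|y-x_m|^2/d_m^2\bigr)\,\log\frac{d_m^2}{\delta_m^2+|y-x_m|^2}.$$
Since $\delta(y)\le\delta_m+|y-x_m|$, we have $\bar\partial u\in\mathcal C^1(\delta)$. The $m$-th term has $L^1$ norm $O(d_m^n)$, and its support meets $B(x,d(x)/2)$ only if $d_m\le3d(x)$. Hence $|u|$ has bounded means on these balls. On the other hand, $u(x_m)\to\infty$.

Suppose that the class of $\bar\partial u$ in $H^1(Q_S^\bullet)$ is zero. Then $\bar\partial(u-v)\in\mathcal C^1(d)$ for some bounded function $v\in\mathcal C^0(\delta)$. By $(\dagger)$, the function $u-v$ is bounded, a contradiction. ∎

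**Theorem 4.2.2.** *Let $U$ be a bounded subanalytic open subset of $\mathbb C^\nu$, and let $s\geq0$. The morphism $R\Gamma(U;\rho^!\mathcal O^s)\to\mathcal O^s(U)$ is an isomorphism if and only if $\mathbb C^\nu\setminus U$ is*

- *linearly acyclic, when $s=0$ or $s\geq\nu-1$;*
- *linearly acyclic in codimension $\le\nu+\lfloor s\rfloor$, when $0<s<\nu-1$.*

*Proof.* Refine the truncation filtration by the filtrations of Theorem 2.1.5. We get morphisms
$$0=A_0\to A_1\to\dots\to A_m=\tau^{\geq1}R\rho_*\mathbb C_U$$
with cones $N_{S_i}[-j_i]$, where $j_1\le\dots\le j_m$. The subsets $S_i$ which occur are exactly the pinched $S$ such that $H^j(W_S;\mathbb C_U)\neq0$ for some $j\geq1$. Putting $X_i=\mathrm{RHom}(A_i,\mathcal O^s)$, we have distinguished triangles
$$Q_{S_i}^\bullet[j_i-1]\to X_i\to X_{i-1}\xrightarrow{+1}.$$
By (1.1), the morphism of the theorem is an isomorphism if and only if $X_m=0$.

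(a) Let $s>0$, and put $c=\min\{n-1,\nu+\lfloor s\rfloor\}$. If no $S_i$ has codimension $\le c$, then $X_m=0$ by Lemmas 4.1.3 and 4.2.1 (ii).

Otherwise, let $i$ be the first index such that $S_i$ has codimension $\le c$, and put $e=\nu+1-j_i$. Then $X_{i-1}=0$, so $H^e(X_i)\simeq H^\nu(Q^\bullet_{S_i})$. This group is nonzero by Lemmas 4.1.3 and 4.2.1 (i). The later complexes $Q^\bullet_{S_{i'}}[j_{i'}-1]$ lie in degrees $\le e$. Hence $H^e(X_m)\to H^e(X_i)$ is surjective, and $X_m\ne0$. We conclude by Lemma 4.1.2, noting that $c=n-1$ exactly when $s\geq\nu-1$.

(b) Let $s=0$. By Theorem 2.3.2, the complement of $U$ is linearly acyclic exactly when $m=0$, and in that case $X_m=0$. If $m>0$, Lemma 4.2.1 (iii) shows that $X_{m-1}$ is concentrated in degrees $\ge2-j_m$. So the nonzero group $H^1(Q^\bullet_{S_m})$ injects into $H^{2-j_m}(X_m)$. ∎

**Example 4.2.3.** Let $\nu\ge2$, and take two points for $P$ in Example 2.3.3. Then $U_P$ is a ball with two tangent arcs removed, and its complement is not linearly acyclic. For small $\varepsilon$, the maps (2.2) can be nonzero only within distance $\varepsilon r$ of the arcs. This neighborhood contains no disc of dimension $2$ and radius $r$. So the complement is linearly acyclic in codimension $\le n-2$. Consequently, the morphism of Theorem 4.2.2 is an isomorphism for $U_P$ exactly when $0<s<\nu-1$.

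**Remark 4.2.4.** For the sheaves of holomorphic functions with Gevrey growth of a given order, linear acyclicity is sufficient by Theorem 2.3.2. We have not determined whether it is necessary.

## Bibliography

[BDMS24] L. Birbrair, M. Denkowski, D. L. Medeiros and J. E. Sampaio, *Universality theorem for LNE Hölder triangles*, arXiv:2410.09532.

[FHPS22] J. Fernández de Bobadilla, S. Heinze, M. Pe Pereira and J. E. Sampaio, *Moderately discontinuous homology*, Comm. Pure Appl. Math. **75** (2022); arXiv:1910.12552.

[GS16] S. Guillermou and P. Schapira, *Construction of sheaves on the subanalytic site*, Astérisque **383** (2016); arXiv:1212.4326.

[KS01] M. Kashiwara and P. Schapira, *Ind-sheaves*, Astérisque **271** (2001).

[Ku92] K. Kurdyka, *On a subanalytic stratification satisfying a Whitney property with exponent 1*, Lecture Notes in Math. **1524**, Springer, 1992, 316–322.

[Le16] G. Lebeau, *Sobolev spaces and Sobolev sheaves*, Astérisque **383** (2016).

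[LS04] J.-M. Lion and P. Speissegger, *A geometric proof of the definability of Hausdorff limits*, Selecta Math. **10** (2004).

[LT13] J. Lehrbäck and H. Tuominen, *A note on the dimensions of Assouad and Aikawa*, J. Math. Soc. Japan **65** (2013).

[Ou23] M. Oudrane, *Sobolev sheaves on the plane*, arXiv:2308.08077.

[Pa16] A. Parusiński, *Regular covers of open relatively compact subanalytic sets*, Astérisque **383** (2016); arXiv:1405.1845.

[Pr08] L. Prelli, *Sheaves on subanalytic sites*, Rend. Sem. Mat. Univ. Padova **120** (2008), 167–216.

[St70] E. M. Stein, *Singular integrals and differentiability properties of functions*, Princeton University Press, 1970.

[Vä97] J. Väisälä, *Metric duality in Euclidean spaces*, Math. Scand. **80** (1997).

[YC04] Y. Yomdin and G. Comte, *Tame geometry with application in smooth analysis*, Lecture Notes in Math. **1834**, Springer, 2004.
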